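\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title[Bumps in any dimension]{Existence and stability of localized solutions of the Hammerstein equation with a general sigmoid in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hammerstein equation $u=\lambda\,\omega*f(u)$ on $\R^n$, which describes the steady states of a neural field. The kernel $\omega$ is even and integrable and may change sign. The sigmoid $f$ may be shallow, steep or discontinuous. We prove that, for almost every coupling $\lambda$ below the Turing instability, a localized solution (a bump) exists if and only if some localized initial state fails to decay. Between a variational threshold and the instability, bumps exist for almost every $\lambda$, and exceptional values do occur. We then obtain Lyapunov stable bumps for an interval of couplings in two situations: in any dimension, for every sigmoid with a firing threshold, when lateral inhibition is strong enough; and in two and three dimensions, for the step function and for steep sigmoids, with every Mexican hat kernel whose first moment is negative. No solution of a limit problem is assumed to be known.
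\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fixed point problem
\begin{equation}\label{eq:H}
u(x)=\lambda\int_{\R^n}\omega(x-y)f(u(y))\,dy,\qquad x\in\R^n,\quad n\ge1 .
\end{equation}
Here $\lambda>0$ is the coupling strength, $\omega$ is an even kernel, and $f$ is a bounded non-decreasing function with $f(0)=0$. Typical choices are the step function $\chi_{(h,\infty)}$ with $h>0$, its continuous versions that vanish below $h$, and the shifted logistic function. Non-zero solutions that vanish at infinity are called bumps. Stable bumps are the standard model of short-term memory.

Most of what is known about bumps for sign-changing kernels starts from the step function. For $n=1$ and kernels of lateral-inhibitory type, Amari \cite{Amari} found its bumps explicitly. Oleynik, Ponosov, Kostrykin and Sobolev \cite{OPKS} proved that symmetric non-degenerate bumps of the step function persist for steep sigmoids. They identified the lack of a general way to produce bumps as the main obstacle in two and three dimensions, and named Lyapunov stability as the next problem.

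We address both questions by a variational method. Theorem \ref{th:1} gives existence in every dimension and for every even integrable kernel, with no assumption on the steepness or continuity of $f$. Up to a null set of couplings, which cannot be omitted, its criterion is necessary and sufficient. Theorem \ref{th:2} gives stable bumps in every dimension under an explicit condition on the kernel alone. It applies to all sigmoids with a firing threshold and needs no radial symmetry. Theorem \ref{th:3} extends Amari's stable bump to two and three dimensions for general Mexican hat kernels.

Section \ref{sec:Examples} describes the models and earlier work, and Section \ref{sec:Notation} fixes notation. The assumptions, the energy and the main results are in Section \ref{sec:Framework}, and the proofs are in Section \ref{sec:Proofs}. In Section \ref{sec:Applications} we return to the examples. Section \ref{sec:Outlook} lists what remains open.

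\section{Examples}\label{sec:Examples}

\subsection{FitzHugh--Nagumo equation}
After rescaling, the steady states of the FitzHugh--Nagumo system with a sigmoid reaction term solve $-\Delta u+u=\lambda f(u)$, see \cite{OPKS}. This is \eqref{eq:H} with the Green function of $1-\Delta$ as kernel. For $n=1$ the kernel is $\omega(x)=e^{-|x|}/2$.

\subsection{Neural field model}
Solutions of \eqref{eq:H} are the steady states of the Amari model
\begin{equation}\label{eq:NF}
\partial_tu=-u+\lambda\,\omega*f(u).
\end{equation}
The usual kernels are excitatory at short range and inhibitory at long range, for instance
\begin{align}
\omega(x)&=A_ee^{-a_e^2|x|^2}-A_ie^{-a_i^2|x|^2},\qquad A_e>A_i>0,\quad a_e>a_i>0,\label{eq:DoG}\\
\omega(x)&=(1-|x|)e^{-a|x|},\qquad a>0.\label{eq:wizard}
\end{align}
If the firing rate is $S(\beta(u-h))$ with $S(t)=1/(1+e^{-t})$, we measure $u$ from a constant steady state $u_0$. This gives \eqref{eq:NF} with
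\begin{equation}\label{eq:logistic}
f(t)=S(\beta(t+u_0-h))-S(\beta(u_0-h)).
\end{equation}
Varying $\lambda$ with $f$ fixed then means keeping $\beta$ and $h-u_0$ fixed.

For $n=1$, bumps for continuous $f$ were obtained by comparison with step functions in \cite{KA,KO,OPW}. Continuation from the step function on bounded domains in $\R^n$ is treated in \cite{BPW}. For the step function and $n\ge2$ there are formulas for radial candidates and for their eigenvalues \cite{Taylor,OLC,DH,FT}. One still has to check that the candidate crosses the threshold only once and that the eigenvalues have the right sign, and this is usually done numerically for a given kernel. Small radial bumps near a Turing instability were found in \cite{FRL} for kernels that reduce \eqref{eq:H} to a differential equation.

More is known for non-negative kernels, for which order and rearrangement arguments are available. See \cite{CR,HM} for $n=1$, and \cite{Hu} for smooth radially decreasing kernels and bistable nonlinearities in any dimension. The mountain pass theorem is applied to nonlocal equations with superquadratic nonlinearities in \cite{CJS}. We know of no earlier existence theorem for \eqref{eq:H} that covers general sigmoids and general sign-changing kernels.

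Our energy is the Lyapunov functional of Hopfield \cite{Hopfield}, in its continuum form \cite{French,KuA}. The way we differentiate it along \eqref{eq:NF} is borrowed from best response dynamics in game theory \cite{BHS}. The existence proof combines the mountain pass idea \cite{AR} and the monotonicity trick \cite{Struwe,Jeanjean} with one step of the Frank--Wolfe method \cite{FW}, which needs no smoothness. The stability proof follows the concentration-compactness scheme of \cite{CL}. Bounding the size of a minimizer by cutting it, and optimizing the energy per unit mass, are ideas from the liquid drop model \cite{LO,FL}. The two inequalities that produce stable bumps, Lemmas \ref{lem:cut} and \ref{lem:zonal}, appear to be new.

\section{Notation}\label{sec:Notation}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\R^n)$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R^n)$.
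\item $Y$ is the space of continuous functions in $L^2(\R^n)$ that tend to zero at infinity, with the norm $\|\cdot\|_2+\|\cdot\|_\infty$.
\item $B_R$ is the open ball of radius $R$ about the origin, and $\mathbb S^{n-1}$ is the unit sphere.
\item $\chi_A$ is the characteristic function of a set $A$, and $|A|$ is its measure.
\item $\hat\omega(\xi)=\int\omega(x)e^{-i\xi\cdot x}dx$ and $\Omega:=\sup\hat\omega\ge0$.
\end{itemize}
The constant $C$ may change from line to line.

\section{Framework and main results}\label{sec:Framework}

The following two assumptions are in force throughout.

\begin{assumption}\label{ass:f}
The function $f:\R\to\R$ is bounded, non-decreasing and not identically zero, $f(0)=0$, and $\kappa:=\limsup_{t\to0}f(t)/t<\infty$.
\end{assumption}

\begin{assumption}\label{ass:omega}
The kernel $\omega$ is real, even and belongs to $L^1(\R^n)$.
\end{assumption}

We say that $f$ is of \emph{threshold type} if $f=0$ on $(-\infty,h)$ for some $h>0$. We put
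\[
\lambda_T:=1/(\kappa\Omega)\in(0,\infty].
\]
For differentiable $f$ this is the Turing point, at which $u=0$ loses linear stability. If $f$ is of threshold type, then $\lambda_T=\infty$.

\subsection{Bumps and stable families}
As usual, we fill in the jumps of $f$ by setting $\bar f(t):=[f(t-),f(t+)]$.

\begin{definition}
A bump is a function $u\in Y\setminus\{0\}$ such that $u=\lambda\,\omega*v$ for some measurable $v$ with $v\in\bar f(u)$ a.e. A solution of \eqref{eq:NF} is a function $u\in C([0,\infty);Y)$ such that
\[
u(t)=e^{-t}u(0)+\lambda\int_0^te^{s-t}\,\omega*v(s)\,ds
\]
for some measurable $v(x,t)$ with $v\in\bar f(u)$ a.e.
\end{definition}

For continuous $f$ a bump solves \eqref{eq:H} literally. The same holds for every $f$ if $\hat\omega$ decays exponentially, as it does for \eqref{eq:DoG}. Indeed, $u$ is then real analytic and non-constant, so its level sets are null, and $f$ has at most countably many jumps. Solutions of \eqref{eq:NF} need not be unique when $f$ is not Lipschitz, and our statements apply to all of them.

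\begin{definition}
A stable family is a non-empty translation invariant set $\cS$ of bumps, compact in $Y$ up to translations, with the following property. For each $\eps>0$ there is $\delta>0$ such that every solution of \eqref{eq:NF} with $\dist_Y(u(0),\cS)<\delta$ satisfies $\dist_Y(u(t),\cS)<\eps$ for all $t\ge0$.
\end{definition}

\begin{definition}\label{def:robust}
Let $\lambda<\lambda_T$. A sequence of pairs $(\omega_j,f_j)$ satisfying Assumptions \ref{ass:f} and \ref{ass:omega} is admissible if
\begin{itemize}
\item[(1)] $\|\omega_j-\omega\|_1\to0$, $f_j\to f$ a.e., and the $f_j$ are uniformly bounded;
\item[(2)] there are $\kappa',t_0>0$ with $\lambda\kappa'\Omega<1$ such that $|f_j(t)|\le\kappa'|t|$ for $|t|\le t_0$ and all $j$.
\end{itemize}
A stable family $\cS$ is robust if, for every admissible sequence and all large $j$, the problem with data $(\omega_j,f_j)$ has a stable family $\cS_j$, and $\sup_{u\in\cS_j}\dist_Y(u,\cS)\to0$.
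\end{definition}

The constant sequence $(\omega,f)$ is admissible. Small changes of $\lambda$ are included, since they amount to multiplying $\omega$ by a constant.

\subsection{The energy and its properties}
Let
\[
F(t)=\int_0^tf(s)\,ds,\qquad G(s)=\sup_{t\in\R}\,\big(st-F(t)\big).
\]
Both functions are convex, non-negative and zero at the origin. The function $G$ is lower semicontinuous and is infinite outside $[\inf f,\sup f]$. Moreover,
\begin{equation}\label{eq:Young}
G(s)+F(t)-st\ge0,\quad\text{with equality if and only if } s\in\bar f(t).
\end{equation}
We define
\[
M(v)=\int G(v)\,dx,\qquad Q(v)=\langle\omega*v,v\rangle,\qquad E(v)=M(v)-\frac\lambda2Q(v)
\]
on the convex set $X=\{v:M(v)<\infty\}$. Fix $\ell$ with $|f(t)|\le\ell|t|$ for all $t$. Then $G(s)\ge s^2/(2\ell)$, and for $v\in X$
\begin{equation}\label{eq:bounds}
\|v\|_\infty\le\sup|f|,\qquad\|v\|_2^2\le2\ell M(v),\qquad Q(v)\le\Omega\|v\|_2^2 .
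\end{equation}
The energy takes negative values exactly when $\lambda$ exceeds
\begin{equation}\label{eq:lambda*}
\lambda_*:=\inf\Big\{\frac{2M(v)}{Q(v)}:\ v\in X,\ Q(v)>0\Big\}\in(0,\infty].
\end{equation}

We use the following standard facts without comment. If $v$ ranges over a bounded subset of $L^\infty$ and $\omega$ over a compact subset of $L^1$, the functions $\omega*v$ are uniformly equicontinuous. Those that lie in $L^2$ therefore lie in $Y$, and for them convergence in $L^2$ implies convergence in $Y$. If $v_j\rightharpoonup v$ in $L^2$ and $v_j$ is bounded in $L^\infty$, then $\omega*v_j\to\omega*v$ locally uniformly. The convergence also holds in $L^2$ if the $v_j$ vanish outside a fixed ball.

For $v\in X$ and $u\in Y$ we introduce the \emph{defect}
\[
D(v,u)=\int\big(G(v)+F(u)-uv\big)\,dx\ge0,\qquad D(v)=D(v,\lambda\,\omega*v).
\]
By \eqref{eq:Young}, a non-zero function $\lambda\,\omega*v$ is a bump if $D(v)=0$. The defect replaces the gradient of $E$, which need not exist.

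\begin{lemma}\label{lem:step}
Let $v,v'\in X$, $\tau\in[0,1]$ and $b=f(\lambda\,\omega*v)$. Then $b\in X$ and
\begin{align}
E((1-\tau)v+\tau b)&\le E(v)-\tau D(v)+C\tau^2\|v\|_2^2,\label{eq:FW}\\
E((1-\tau)v+\tau v')&\le\max\{E(v),E(v')\}+C\|v-v'\|_2^2.\label{eq:segment}
\end{align}
\end{lemma}

\begin{proof}
Put $u=\lambda\,\omega*v$. Then $\|b\|_2\le C\|v\|_2$, and $M(b)=\langle u,b\rangle-\int F(u)$ by \eqref{eq:Young}. Since $M$ is convex, the left side of \eqref{eq:FW} is at most
\[
E(v)+\tau\big[M(b)-M(v)-\langle u,b-v\rangle\big]-\tfrac\lambda2\tau^2Q(b-v),
\]
and the bracket equals $-D(v)$. In the same way, the left side of \eqref{eq:segment} is at most $(1-\tau)E(v)+\tau E(v')+\frac\lambda2\tau(1-\tau)Q(v-v')$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\lambda<\lambda_T$. There are $c_0,m_0,\rho_0>0$ such that $E(v)\ge c_0M(v)$ for all $v\in X$ with $M(v)\le m_0$ or $\|\omega*v\|_2\le\rho_0$. Along an admissible sequence the constants can be chosen independently of $j$ for large $j$.
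\end{lemma}

\begin{proof}
Take $\kappa',t_0$ as in Definition \ref{def:robust}. Testing with $t=s/\kappa'$ gives $G(s)\ge s^2/(2\kappa')$ for $|s|\le\kappa't_0$. Let $A=\{|v|>\kappa't_0\}$, $v_2=v\chi_A$ and $v_1=v-v_2$. Then $|A|\le CM(v)$, and the Cauchy--Schwarz inequality gives
\[
\|\omega*v_2\|_2^2\le\|\omega\|_1\|v_2\|_2^2\,\sup_x\int_A|\omega(x-y)|\,dy .
\]
The supremum tends to zero with $|A|$. Hence, as $M(v)\to0$,
\[
Q(v)=Q(v_1)+\langle\omega*v_2,2v_1+v_2\rangle\le(2\kappa'\Omega+o(1))M(v).
\]
Since $\lambda\kappa'\Omega<1$, this yields $m_0$ and some $c_0\le1/2$. If $M(v)>m_0$ and $\|\omega*v\|_2\le\rho_0$, then $Q(v)\le\rho_0(2\ell/m_0)^{1/2}M(v)$, and we take $\rho_0$ small. Along an admissible sequence $\kappa',t_0,\ell$ are fixed, $\sup\hat\omega_j\to\Omega$, and the $\omega_j$ are uniformly integrable. So all the estimates are uniform.
\end{proof}

\begin{lemma}\label{lem:lyapunov}
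Let $u$ solve \eqref{eq:NF}, with $v\in\bar f(u)$, and let $p_0\in X$. Put
\[
z=u(0)-\lambda\,\omega*p_0,\qquad p(t)=e^{-t}p_0+\int_0^te^{s-t}v(s)\,ds .
\]
Then $p(t)\in X$, $u(t)=\lambda\,\omega*p(t)+e^{-t}z$, and
\begin{equation}\label{eq:lyapunov}
E(p(t))+\int_0^tD(p,u)\,ds\le E(p_0)+\|z\|_2\sup_{s\le t}\big(\ell\|u(s)\|_2+\|p(s)\|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
The formula for $u$ is immediate. By \eqref{eq:Young}, $M(v)=\langle u,v\rangle-\int F(u)$ for a.e.\ $t$, and this is locally bounded. Jensen's inequality gives
\[
M(p(t))\le m(t):=e^{-t}M(p_0)+\int_0^te^{s-t}M(v(s))\,ds .
\]
Since $m'=M(v)-m\le M(v)-M(p)$, we get $M(p(t))\le M(p_0)+\int_0^t(M(v)-M(p))\,ds$. Also $p'=v-p$ in $L^2$, so $\frac\lambda2\frac d{dt}Q(p)=\langle u-e^{-t}z,v-p\rangle$. Therefore
\[
E(p(t))-E(p_0)\le\int_0^t\big(-D(p,u)+e^{-s}\langle z,v-p\rangle\big)\,ds,
\]
and \eqref{eq:lyapunov} follows from $|v|\le\ell|u|$.
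\end{proof}

\subsection{Existence and stability of bumps}

\begin{theorem}\label{th:1}
Let $n\ge1$, and let $f$ and $\omega$ satisfy Assumptions \ref{ass:f} and \ref{ass:omega}.
\begin{itemize}
\item[(a)] A bump exists for almost every $\lambda\in(\lambda_*,\lambda_T)$.
\item[(b)] For every $\lambda<\lambda_*$, and for almost every $\lambda<\lambda_T$, a bump exists if and only if some solution of \eqref{eq:NF} does not tend to zero uniformly as $t\to\infty$.
\end{itemize}
\end{theorem}

Suppose that $f$ is of threshold type and that $\omega$ is positive near the origin. Testing \eqref{eq:lambda*} with a small multiple of the characteristic function of a small ball gives $\lambda_*<\infty$. So the interval in (a) is a half-line. The logistic function is discussed in Section \ref{sec:App:NF}. Section \ref{sec:App:FN} shows that the word ``almost'' cannot be removed from (a).

\begin{theorem}\label{th:2}
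Let $n\ge1$. Suppose that $\omega$ is positive near the origin, that $\omega\le K$ for $|x|\le r$, that $\omega<0$ for $|x|>r$, and that $\omega\le-\gamma<0$ for $r<|x|\le L$, where
\begin{equation}\label{eq:inhibition}
L\ge17\,r\sqrt{1+K/\gamma}.
\end{equation}
Then for every $f$ of threshold type there is a robust stable family of bumps at $\lambda=\lambda_*$. In particular, a stable family exists for every $\lambda$ in a neighbourhood of $\lambda_*$.
\end{theorem}

Condition \eqref{eq:inhibition} involves neither $f$ nor $n$. In the plane it compares the amount of inhibition, $\gamma L^2$, with the amount of excitation, $(K+\gamma)r^2$.

\begin{theorem}\label{th:3}
Let $n\in\{2,3\}$ and $f=\chi_{(h,\infty)}$ with $h>0$. Let $\omega(x)=w(|x|)$, where $w$ is bounded and continuous, positive and non-increasing on $[0,r_0)$, and negative on $(r_0,\infty)$. Suppose that
\begin{equation}\label{eq:moment}
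-\infty\le\int_{\R^n}|x|\,\omega(x)\,dx<0 .
\end{equation}
Then for every $\lambda$ in a non-empty open interval there are $R>0$ and a radial bump $u$ with $u>h$ for $|x|<R$, $u<h$ for $|x|>R$, and $\nabla u\ne0$ for $|x|=R$. Its translates form a robust stable family.
\end{theorem}

Since $\int(|x|-r_0)\,\omega\,dx<0$, condition \eqref{eq:moment} holds whenever $\int\omega\le0$. Stability is with respect to all perturbations in $Y$, radial or not.

\section{Proofs of the main results}\label{sec:Proofs}

\subsection{Proof of Theorem \ref{th:1}}
In Step 1 we extract a bump from a sequence with small defect. Step 2 treats $\lambda<\lambda_*$. In Step 3 we bound the defect from below in the absence of bumps, and in Step 4 we use this bound to lower a mountain pass path.

\subsection*{Step 1}
\begin{lemma}\label{lem:limit}
Let $v_j\in X$ and $u_j\in Y$ satisfy
\[
\sup_jM(v_j)<\infty,\qquad\|u_j-\lambda\,\omega*v_j\|_\infty\to0,\qquad D(v_j,u_j)\to0,\qquad\inf_j\|u_j\|_\infty>0 .
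\]
Then a bump exists.
\end{lemma}

\begin{proof}
Translate so that $|u_j(0)|=\|u_j\|_\infty$. Along a subsequence $v_j\rightharpoonup v$ in $L^2$, and $u_j\to u:=\lambda\,\omega*v$ locally uniformly. Thus $u\in Y$ and $u(0)\ne0$. On every ball the integral of $G(v)+F(u)-uv$ vanishes, by weak lower semicontinuity. So $v\in\bar f(u)$ a.e.
\end{proof}

\subsection*{Step 2}
A bump is itself a solution that does not decay. For the converse let $\lambda<\lambda_*$, so that $E\ge(1-\lambda/\lambda_*)M$, and let $u$ be a solution. Lemma \ref{lem:lyapunov} with $p_0=0$ and \eqref{eq:bounds} give
\[
\|p(t)\|_2^2+M(p(t))+\int_0^tD(p,u)\,ds\le C\Big(1+\sup_{s\le t}\|p(s)\|_2\Big).
\]
Hence $M(p(t))$ is bounded and $\int_0^\infty D(p,u)\,ds<\infty$.

Suppose that $\|u(t)\|_\infty\not\to0$. Since $\partial_tu$ is bounded, there is $\delta>0$ such that $\|u(t)\|_\infty\ge\delta$ on a set of times of infinite measure. In this set we can choose $t_j\to\infty$ with $D(p(t_j),u(t_j))\to0$, and Lemma \ref{lem:limit} gives a bump. This proves (b) for $\lambda<\lambda_*$. The rest of (b) follows from (a).

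\subsection*{Step 3}
\begin{lemma}\label{lem:defect}
Let $\lambda<\lambda_T$ and suppose that there is no bump. Then for all $A,a>0$ there is $\delta>0$ such that $D(v)\ge\delta$ whenever $M(v)\le A$ and $E(v)\ge a$.
\end{lemma}

\begin{proof}
Take $\kappa',t_0$ as in Definition \ref{def:robust} and put $u=\lambda\,\omega*v$. Lemma \ref{lem:limit} gives the bound for those $v$ with $\|u\|_\infty>t_0/2$. So it is enough to prove that $E(v)\le CD(v)$ when $\|u\|_\infty\le t_0/2$.

Let $v'(x)$ be the point nearest to $v(x)$ in the interval with end points $0$ and $\kappa'u(x)$, and let $y=v-v'$. At a point where $y>0$ we have $v=\kappa'u_++y$, with $u_+=\max\{u,0\}$. For $0\le\tau\le t_0/2$ we test $G(v)$ with $t=u+\tau$ and obtain
\[
G(v)+F(u)-uv\ge\tau v-\int_u^{u+\tau}f\ge\tau(y-\kappa'\tau).
\]
Since $|y|\le\sup|f|$, we may take $\tau=\eta y$ with a small fixed $\eta>0$. The right side is then at least $\eta y^2/2$. The case $y<0$ is symmetric. Hence $\|y\|_2^2\le CD(v)$.

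Next, $v'^2\le\kappa'uv'$ pointwise, so
\[
\|v'\|_2^2\le\lambda\kappa'\langle\omega*(v'+y),v'\rangle\le\lambda\kappa'\Omega\|v'\|_2^2+C\|y\|_2\|v'\|_2 .
\]
As $\lambda\kappa'\Omega<1$, we obtain $\|v\|_2^2\le CD(v)$. Finally,
\[
E(v)=D(v)-\int F(u)\,dx+\tfrac\lambda2Q(v)\le CD(v).\qedhere
\]
\end{proof}

\subsection*{Step 4}
For $1/\lambda_T<\mu<1/\lambda_*$ let $c(\mu)$ be the infimum of $\max(\mu M-Q/2)$ over all polygonal paths in $X$ that lead from $0$ to a point where $\mu M-Q/2<0$. Such paths exist by \eqref{eq:lambda*}. The functional $M$ is continuous along them, being convex, finite and lower semicontinuous on each segment. By Lemma \ref{lem:small} every such path meets $\{M=m_0\}$, and so $0<c(\mu)<\infty$. The function $c$ is non-decreasing, hence differentiable almost everywhere.

Let $\mu=1/\lambda$ be a point of differentiability, and let $c_*=\lambda c(\mu)$ be the corresponding minimax level of $E$. Since $\mu(E+\eps M)=\mu(1+\eps)M-Q/2$, there is $A>0$ with the following property. For every small $\eps>0$ some polygonal path leads from $0$ to $\{E<0\}$ and satisfies
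\begin{equation}\label{eq:path}
E+\eps M\le c_*+A\eps
\end{equation}
at all its points. After subdividing it, we may assume that consecutive vertices are at $L^2$-distance at most $\eps$.

Suppose that there is no bump, and let $\eps<c_*/2$. Call a vertex $v$ high if $E(v)>c_*-\eps$. The end points are not high. A high vertex has $M(v)\le A+1$ by \eqref{eq:path}, so $D(v)\ge\delta$ by Lemma \ref{lem:defect}, with $\delta$ independent of $\eps$. Replace every high vertex $v$ by
\[
(1-\tau)v+\tau f(\lambda\,\omega*v),\qquad\tau=(A+1)\eps/\delta .
\]
By \eqref{eq:FW} and \eqref{eq:path}, all vertices of the new path have $E\le c_*-\eps+C\eps^2$. Consecutive ones are at distance at most $C\eps$. By \eqref{eq:segment}, $E\le c_*-\eps+C\eps^2$ on the whole new path, with $C$ independent of $\eps$. For small $\eps$ this contradicts the definition of $c_*$. Theorem \ref{th:1} is proved. \qed

\subsection{From energy wells to stable families}
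For a non-empty compact set $\cC\subset L^2\setminus\{0\}$ put
\[
d(z)=\inf\{\|z-g(\cdot-a)\|_2:\ g\in\cC,\ a\in\R^n\}.
\]
We call $\cC$ a \emph{well} if, for some $\rho>0$, the energy attains its minimum $E_0$ on $\{v\in X:d(\omega*v)\le\rho\}$ and every minimizer has $d(\omega*v)=0$. The same then holds for all smaller $\rho$, with the same minimizers.

\begin{proposition}\label{prop:well}
Let $f$ be of threshold type and let $\cC$ be a well. Then the functions $\lambda\,\omega*v$, where $v$ ranges over the minimizers, form a robust stable family $\cS$.
\end{proposition}

Fix an admissible sequence and mark the associated objects by the index $j$. Let $c_0,\rho_0$ be constants for which Lemma \ref{lem:small} holds for all large $j$. Decrease $\rho$ so that $\rho<\min\{\rho_0/2,d(0)\}$, and put
\[
V_j=\{v\in X_j:\ d(\omega_j*v)\le\rho\}.
\]
We need a compactness lemma. Its proof uses neither the threshold property of $f$ nor the fact that $\cC$ is a well.

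\begin{lemma}\label{lem:split}
Let $v_j\in V_j$ and $\sup_jE_j(v_j)<\infty$. After passing to a subsequence and translating the $v_j$, there are $c_1>0$ and $v\in X$ with $d(\omega*v)\le\rho$ such that
\[
E(v)+c_1\limsup_j\|\omega_j*v_j-\omega*v\|_2^2\le\limsup_jE_j(v_j).
\]
\end{lemma}

\begin{proof}
Since $\cC$ is compact, we may assume that $\limsup\|\omega_j*v_j-g\|_2\le\rho$ for some $g\in\cC$. By \eqref{eq:bounds}, $M_j(v_j)\le C+CM_j(v_j)^{1/2}$. So $v_j$ is bounded in $L^2$, and we may assume that $v_j\rightharpoonup v$. Then $\|\omega*v-g\|_2\le\rho$.

For fixed $R$ we have $\omega_j*(v_j\chi_{B_R})\to\omega*(v\chi_{B_R})$ in $L^2$. Choose $R_j\to\infty$ so slowly that $v_j'=v_j\chi_{B_{R_j}}$ satisfies $\omega_j*v_j'\to\omega*v$ in $L^2$. Put $v_j''=v_j-v_j'$. Then $v_j'\rightharpoonup v$ and $v_j''\rightharpoonup0$, so
\[
E_j(v_j)=M_j(v_j')-\tfrac\lambda2Q(v)+E_j(v_j'')+o(1).
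\]
For every bounded, compactly supported $z$ we have
\[
M_j(v_j')\ge\langle v_j',z\rangle-\int F_j(z)\,dx\to\langle v,z\rangle-\int F(z)\,dx .
\]
The supremum of the right side over $z$ is $M(v)$. Hence $\liminf M_j(v_j')\ge M(v)$, and $v\in X$. Finally, $\omega_j*v_j''=\omega_j*v_j-\omega*v+o(1)$ has $L^2$-norm at most $2\rho+o(1)<\rho_0$. Lemma \ref{lem:small} and \eqref{eq:bounds} give $E_j(v_j'')\ge c_0M_j(v_j'')\ge c_1\|\omega_j*v_j''\|_2^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:well}]
Let $I_j=\inf_{V_j}E_j$. It is bounded below, because $E_j\ge M_j-CM_j^{1/2}$ on $V_j$.

We first show that $\limsup I_j\le E_0$. Let $v$ be a minimizer. Since $f$ is of threshold type, $0\le v\le\sup f$. For small $\eta>0$ put $v^\eta=(1-\eta)v\chi_{B_{1/\eta}}$. Choose $T>0$ with $f_j(T)\to f(T)>(1-\eta)\sup f$. For $0\le s\le(1-\eta)\sup f$ and large $j$, the suprema defining $G_j(s)$ and $G(s)$ are attained on $[0,T]$. There $F_j\to F$ uniformly, so $G_j\to G$ uniformly for such $s$. Thus $v^\eta\in V_j$ for large $j$, and $E_j(v^\eta)\to E(v^\eta)$. Now let $\eta\to0$ and use $M(v^\eta)\le M(v)$ and $Q(v^\eta)\to Q(v)$.

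If $v_j\in V_j$ and $E_j(v_j)\le I_j+1/j$, the function $v$ given by Lemma \ref{lem:split} must therefore be a minimizer, and $\omega_j*v_j\to\omega*v$. This applies to every subsequence, so
\begin{equation}\label{eq:near}
\sup\big\{\dist_Y(\lambda\,\omega_j*v,\cS):\ v\in V_j,\ E_j(v)\le I_j+1/j\big\}\to0 .
\end{equation}

Fix $j$ so large that all $v$ in \eqref{eq:near} have $d(\omega_j*v)<\rho/2$. Let $\cS_j$ consist of the functions $\lambda\,\omega_j*v$, where $v$ minimizes $E_j$ on $V_j$. We apply Lemma \ref{lem:split} again, now with the constant data $(\omega_j,f_j)$. It shows that for every minimizing sequence $v_i\in V_j$ a subsequence of translates of $\lambda\,\omega_j*v_i$ converges to an element of $\cS_j$. So $\cS_j$ is non-empty and compact up to translations. Moreover, for each $\eps>0$ there is $\eta>0$ such that
\begin{equation}\label{eq:trap}
v\in V_j,\quad E_j(v)\le I_j+\eta\quad\Longrightarrow\quad\dist_Y(\lambda\,\omega_j*v,\cS_j)<\eps .
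\end{equation}
A minimizer $v$ has $d(\omega_j*v)<\rho/2<d(0)$. Thus $\omega_j*v\ne0$, and \eqref{eq:FW} with small $\tau$ gives $D_j(v)=0$. The elements of $\cS_j$ are therefore bumps.

To prove stability, take $\eps<\lambda\rho/4$ and a solution with $u(0)=\lambda\,\omega_j*p_0+z$, where $p_0$ is a minimizer and $\|z\|_Y\le1$. Let $p$ be as in Lemma \ref{lem:lyapunov}. As long as $p$ stays in $V_j$, the norm $\|u\|_2$ is bounded by a fixed constant. So are $\|v\|_2$ and $\|p_0\|_2$, and hence $\|p\|_2$. During this time \eqref{eq:lyapunov} gives $E_j(p(t))\le I_j+C\|z\|_2$. For small $z$, \eqref{eq:trap} applies and yields $d(\omega_j*p(t))<3\rho/4$. By continuity $p$ never leaves $V_j$, and
\[
\dist_Y(u(t),\cS_j)<\eps+\|z\|_Y\qquad\text{for all }t\ge0 .
\]
Thus $\cS_j$ is a stable family. For the constant sequence $(\omega,f)$ we have $\cS_j=\cS$, and robustness follows from \eqref{eq:near}.
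\end{proof}

\subsection{Proof of Theorem \ref{th:2}}
The next lemma says that a widely spread activity can always be cut into two parts that inhibit each other.

\begin{lemma}\label{lem:cut}
Let $\omega$ be as in Theorem \ref{th:2}. Suppose that $0\le v\in L^2$, that the support of $v$ contains the origin, and that $v$ does not vanish a.e.\ outside $B_{L/2}$. Then there is $s\ge r$ such that $v'=v\chi_{B_s}$ and $v''=v-v'$ satisfy $Q(v)<Q(v')+Q(v'')$.
\end{lemma}

\begin{proof}
Put $\eps=(1+K/\gamma)^{-1/2}<1$ and $k=\lfloor L/(2r)\rfloor$. By \eqref{eq:inhibition},
\begin{equation}\label{eq:k}
k-1>8.5/\eps-2>2\pi/\eps .
\end{equation}
Let $\mu_j=\int_{B_{jr}}v$, so that $0=\mu_0<\mu_1\le\dots\le\mu_k$, and let
\[
\Gamma_j=\int_{B_{jr}}\int_{\R^n\setminus B_{jr}}\omega(x-y)v(x)v(y)\,dy\,dx,\qquad1\le j\le k-1 .
\]
We must show that some $\Gamma_j$ is negative. Suppose not. If $\mu_k=\mu_{k-1}$, then only pairs with $|x-y|>r$ contribute to $\Gamma_{k-1}$, and $\Gamma_{k-1}<0$. Hence $0<\mu_j<\mu_k$ for $1\le j\le k-1$.

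We have $\omega\le(K+\gamma)\chi_{B_r}-\gamma\chi_{B_L}$ a.e., and the diameter of $B_{kr}$ is at most $L$. So $\Gamma_j\ge0$ implies
\begin{equation}\label{eq:shell}
(\mu_j-\mu_{j-1})(\mu_{j+1}-\mu_j)\ge\eps^2\mu_j(\mu_k-\mu_j).
\end{equation}
Write $\mu_j=\mu_k\sin^2\theta_j$ with $\theta_j\in[0,\pi/2]$. For fixed $j$ put $\alpha=\theta_j-\theta_{j-1}$, $\beta=\theta_{j+1}-\theta_j$ and $\varphi=2\theta_j\in(0,\pi)$. Then \eqref{eq:shell} reads
\[
\sin\alpha\,\sin(\varphi-\alpha)\,\sin\beta\,\sin(\varphi+\beta)\ge\tfrac14\eps^2\sin^2\varphi .
\]
If $\varphi\le\pi/2$, then $\sin\alpha$ and $\sin(\varphi-\alpha)$ are at most $\sin\varphi$, and $\sin(\varphi+\beta)\le\sin\varphi+\beta$. So the left side is at most $\beta(\alpha+\beta)\sin^2\varphi$. If $\varphi\ge\pi/2$, it is at most $\alpha(\alpha+\beta)\sin^2\varphi$, by the symmetry $(\alpha,\beta,\varphi)\mapsto(\beta,\alpha,\pi-\varphi)$. In both cases $\theta_{j+1}-\theta_{j-1}=\alpha+\beta\ge\eps/2$. Summing over $j$ gives $(k-1)\eps/2\le\pi$, which contradicts \eqref{eq:k}.
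\end{proof}

Let $f$ be of threshold type. Then all $v\in X$ are non-negative, and $\lambda_*<\infty=\lambda_T$.

We first show that the infimum \eqref{eq:lambda*} is attained. By truncation it suffices to consider compactly supported $v$. If the support does not lie in a closed ball of radius $L/2$, apply Lemma \ref{lem:cut} about a point of the support. The proof gives $s\le L/2$. Remove the inner part and repeat with the remainder. The centres so chosen are at mutual distances at least $r$, so the process stops. We obtain $v=\sum v^{(i)}$ with
\[
M(v)=\sum M(v^{(i)}),\qquad Q(v)\le\sum Q(v^{(i)}),
\]
where each $v^{(i)}$ vanishes outside a ball of radius $L/2$. Hence \eqref{eq:lambda*} has a minimizing sequence $v_j$ that vanishes outside $B_{L/2}$.

Along a subsequence, $v_j\rightharpoonup v$ and $\omega*v_j\to\omega*v$ in $L^2$. Lemma \ref{lem:small}, applied with $\lambda=2\lambda_*$, bounds $M(v_j)$ away from zero. Therefore
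\[
\tfrac12\lambda_*Q(v)=\lim M(v_j)>0,\qquad M(v)\le\lim M(v_j),
\]
and $v$ attains the infimum. The same argument shows that
\[
\cC=\{\omega*v:\ v\text{ attains \eqref{eq:lambda*} and vanishes outside }B_{L/2}\}
\]
is a compact subset of $L^2\setminus\{0\}$.

Now let $\lambda=\lambda_*$, so that $E\ge0$. If $v\ne0$ and $E(v)=0$, then $v$ vanishes outside a ball of radius $L/2$. Otherwise Lemma \ref{lem:cut} would give $E(v)>E(v')+E(v'')\ge0$. Thus $d(\omega*v)=0$ for every such $v$, and $\cC$ is a well with any $\rho<d(0)$. Proposition \ref{prop:well} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:3}}
In Step 1 we locate the first turning point $R_0$ of the branch of radial candidates. At $R_0$ we show that all non-radial modes other than translations are stable (Step 2) and that the candidate crosses the threshold only once (Step 3). In Step 4 we deduce that slightly larger balls give wells.

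\subsection*{Step 1}
Let $U_R(r)$ be the value of $\omega*\chi_{B_R}$ at distance $r$ from the origin. For $\theta\in[0,\pi]$ put
\[
W(\theta)=w(2R\sin(\theta/2)),\qquad\sigma(\theta)=\sin^{n-2}\theta .
\]
Let $P_k(\theta)$ be $\cos k\theta$ if $n=2$, and the Legendre polynomial of degree $k$ in $\cos\theta$ if $n=3$. By the Funk--Hecke formula, the compact operator on $L^2(\mathbb S^{n-1})$ with kernel $\omega(R(\xi-\xi'))$ acts on spherical harmonics of degree $k$ as multiplication by
\[
\nu_k(R)=|\mathbb S^{n-2}|\int_0^\pi WP_k\,\sigma\,d\theta .
\]
The $\nu_k$ are continuous in $R$, uniformly in $k$, and tend to zero as $k\to\infty$. The function $U_R(r)$ is $C^1$ in $(R,r)$, its derivatives being integrals of $\omega$ over $\partial B_R$. In particular,
\begin{equation}\label{eq:derivatives}
U_R'(R)=-R^{n-1}\nu_1,\qquad\frac d{dR}\big(U_R(R)\big)=R^{n-1}(\nu_0-\nu_1).
\end{equation}

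The substitution $s=2R\sin(\theta/2)$ shows that $\nu_0-\nu_1$ is a positive multiple of
\[
J(R)=\int_0^{2R}w(s)\psi(s)s^{n-1}ds,\qquad\psi(s)=s\Big(1-\frac{s^2}{4R^2}\Big)^{(n-3)/2}.
\]
Clearly $J(R)>0$ for $2R\le r_0$. Since $\psi(s)/s$ is non-decreasing, for $2R>r_0$ we have
\[
J(R)\le\frac{\psi(r_0)}{r_0}\int_0^{2R}w(s)s^n\,ds .
\]
By \eqref{eq:moment} this is negative for large $R$. Let $R_0=\inf\{R:J(R)<0\}$. Then $2R_0>r_0$, $\nu_0(R_0)=\nu_1(R_0)$, and $U_{R_0}(R_0)>0$ by \eqref{eq:derivatives}. In Steps 2 and 3 we take $R=R_0$.

\subsection*{Step 2}
Put $q_k=1-P_k\ge0$ and $N_k(\theta)=\int_0^\theta q_k\sigma$.

\begin{lemma}\label{lem:zonal}
Let $n\in\{2,3\}$ and $k\ge2$. Then $q_k/q_1\le N_k/N_1$ on $(0,\pi]$, and $N_k/N_1$ is non-increasing.
\end{lemma}

\begin{proof}
The second claim follows from the first by differentiation. Let $\Phi=q_k/q_1\ge0$ and $\Psi=N_k-\Phi N_1$. We must show that $\Psi\ge0$. We have $\Psi(0+)=0$. Also $\Psi(\pi)\ge0$, because $N_k(\pi)=N_1(\pi)$ and $\Phi(\pi)\le1$. Since $\Psi'=-\Phi'N_1$, it remains to consider interior points where $\Phi'=0$. At such a point $q_k'=\Phi\sin\theta$.

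Put $\Lambda_k=k(k+n-2)$, $b=\Lambda_1/\Lambda_k\in(0,1)$, $t=\cos\theta$, and
\[
A=\int_0^\theta\sigma,\qquad Z=\frac{\sigma\sin\theta}{\Lambda_1}.
\]
The equation $(\sigma P_k')'=-\Lambda_k\sigma P_k$ gives $N_k=A-\sigma q_k'/\Lambda_k=A-b\Phi Z$ and $N_1=A-Z$. So
\[
\Psi=A(1-\Phi)+(1-b)\Phi Z .
\]
We also have $P_k^2+bP_k'^2\le1$. For $n=2$ this is an identity. For $n=3$ it consists of the first two terms of the addition formula
\[
P_k^2+2\sum_{m=1}^k\frac{(k-m)!}{(k+m)!}(P_k^m)^2=1 ,
\]
in which $P_k^m$ are the associated Legendre functions and $|P_k^1|=|P_k'|$. Inserting $P_k=1-\Phi(1-t)$ and $P_k'^2=\Phi^2(1-t^2)$, we find $\Phi\,[b(1+t)+1-t]\le2$. Equivalently, $1-\Phi\ge-\Phi(1-b)(1+t)/2$. Hence
\[
\Psi\ge(1-b)\Phi\,\big[Z-A(1+t)/2\big].
\]
For $n=3$ the bracket vanishes. For $n=2$ it equals $\cos^2(\theta/2)\,(2\tan(\theta/2)-\theta)\ge0$.
\end{proof}

Let $\theta_0\in(0,\pi)$ be the zero of $W$. The equality $\nu_0=\nu_1$ means that $\int_0^\pi Wq_1\sigma=0$. Therefore
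\[
\nu_1=\nu_0=|\mathbb S^{n-2}|\int_0^\pi W\Big(1-\frac{q_1}{q_1(\theta_0)}\Big)\sigma\,d\theta>0 .
\]
For $k\ge2$ put $c=N_k(\theta_0)/N_1(\theta_0)$. Integrating by parts on $(0,\theta_0)$, we get
\begin{align*}
\frac{\nu_1-\nu_k}{|\mathbb S^{n-2}|}&=\int_0^\pi W(q_k-cq_1)\sigma\,d\theta\\
&=\int_0^{\theta_0}(N_k-cN_1)\,(-dW)+\int_{\theta_0}^\pi W(q_k-cq_1)\sigma\,d\theta .
\end{align*}
By Lemma \ref{lem:zonal}, the first integral is non-negative and $q_k-cq_1\le0$ on $(\theta_0,\pi)$. There $W<0$, and $q_k-cq_1$ is a non-zero polynomial in $\cos\theta$. So the second integral is positive. Since $\nu_k\to0$, we conclude that
\begin{equation}\label{eq:modes}
\nu_1>0,\qquad\sup_{k\ge2}\nu_k<\nu_1 .
\end{equation}

\subsection*{Step 3}
We claim that
\begin{equation}\label{eq:crossing}
(R-r)\big(U_R(r)-U_R(R)\big)>0\qquad\text{for all }r\ge0,\ r\ne R .
\end{equation}
Consider a sphere of radius $s$ whose centre is at distance $r$ from the origin, and let $a_r(s)$ be the fraction of it that lies in $B_R$. Then
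\[
U_R(r)=|\mathbb S^{n-1}|\int_0^\infty w(s)a_r(s)s^{n-1}ds .
\]
We have $a_r=1$ for $s<R-r$, and $a_r=0$ for $s<r-R$ or $s>R+r$. For $|R-r|<s<R+r$,
\[
a_r=\frac{\varphi_r}\pi\ \ (n=2),\qquad a_r=\frac{1-\cos\varphi_r}2\ \ (n=3),\qquad\cos\varphi_r=\frac{s^2+r^2-R^2}{2rs},
\]
with $\varphi_r\in(0,\pi)$. Put $H=\sgn(R-r)(a_r-a_R)$. We must show that $\int_0^\infty wHs^{n-1}ds>0$. Note that $\int_0^\infty Hs^{n-1}ds=0$, since the volume of $B_R$ does not depend on $r$.

Where both angles are defined,
\begin{equation}\label{eq:cos}
\cos\varphi_R-\cos\varphi_r=\frac{(R-r)\big(R(R+r)-s^2\big)}{2Rrs}.
\end{equation}
Let $s_1=\min\{\sqrt{R(R+r)},2R\}$. It follows that $H>0$ on $(0,s_1)$ and $H\le0$ on $(s_1,\infty)$. Moreover, $H<0$ just to the left of $\max\{2R,R+r\}$, and this number exceeds $r_0$.

If $r_0\ge s_1$, then $(w-w(s_1))H\ge0$ a.e., with strict inequality on an interval. Hence
\[
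\int_0^\infty wHs^{n-1}ds=\int_0^\infty(w-w(s_1))Hs^{n-1}ds>0 .
\]

Let $r_0<s_1$. We check that the continuous function $H/\psi$ is non-increasing on $(0,s_1)$. Since $\psi$ increases, this holds on any subinterval on which $H$ is non-increasing.
\begin{itemize}
\item Let $|R-r|<s<s_1$. For $n=3$, $H$ decreases by \eqref{eq:cos}. For $n=2$ we have $\partial_s\varphi_r=-s^{-1}\cot\vartheta_r$, where $\cos\vartheta_r=(s^2+R^2-r^2)/(2Rs)$ and $\vartheta_r\in(0,\pi)$. So $\partial_s\varphi_r$ increases with $r$, and again $H$ decreases.
\item For $s<r-R$ we have $H=a_R$, which decreases.
\item For $s<R-r$ we have $H=1-a_R$. Write $s=2R\sin\alpha$. Up to a positive factor, $H/\psi$ equals $(\pi/2+\alpha)\cot\alpha$ if $n=2$, and $1+1/\sin\alpha$ if $n=3$. Both functions decrease.
\end{itemize}
Extend $\psi$ by zero to $s\ge2R$ and put $c=H(r_0)/\psi(r_0)>0$. Then $w(H-c\psi)\ge0$ a.e., with strict inequality on an interval. Since $J(R)=0$,
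\[
\int_0^\infty wHs^{n-1}ds=\int_0^\infty w(H-c\psi)s^{n-1}ds>0 .
\]
This proves \eqref{eq:crossing}.

\subsection*{Step 4}
The inequalities \eqref{eq:modes} and $U_R(R)>0$ persist for $R$ near $R_0$. So does \eqref{eq:crossing}. Indeed, $U_R\to U_{R_0}$ uniformly and locally in $C^1$, while $U_{R_0}'(R_0)<0$ and $U_{R_0}(\infty)=0<U_{R_0}(R_0)$. By the definition of $R_0$, there is an open interval of such $R$ on which also $\nu_0<\nu_1$. By \eqref{eq:derivatives}, $\lambda=h/U_R(R)$ then ranges over an open interval.

Fix such an $R$ and write $B=B_R$. The function $u=\lambda\,\omega*\chi_B$ is a bump of the required shape. In particular, for some $c>0$,
\begin{equation}\label{eq:gap}
|u(x)-h|\ge c\min\big\{1,\big||x|-R\big|\big\}.
\end{equation}
By Proposition \ref{prop:well}, it remains to show that $\cC=\{\omega*\chi_B\}$ is a well whose minimizers are the translates of $\chi_B$.

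Here $G(s)=hs$ on $[0,1]$, and $X=\{v\in L^1:0\le v\le1\}$. Suppose that the claim fails for every $\rho$. Then there are $v_j\in X$, none of them a translate of $\chi_B$, with $E(v_j)\le E(\chi_B)$ and $\omega*v_j\to\omega*\chi_B$ in $L^2$. For $z_j=v_j-\chi_B$ the inequality between the energies reads
\begin{equation}\label{eq:second}
\int|u-h||z_j|\,dx\le\frac\lambda2Q(z_j).
\end{equation}
The $z_j$ are bounded in $L^2$, as in Lemma \ref{lem:split}, so $Q(z_j)\to0$. By \eqref{eq:gap} and $|z_j|\le1$ we get $\|z_j\|_1\to0$.

Next we fix the translation. The continuous maps $a\mapsto\int_{B_{R+1}}x\,v_j(x+a)\,dx$ converge to $a\mapsto-|B|a$ uniformly for $|a|\le1$. By Brouwer's theorem they have zeros $a_j\to0$. Replacing $v_j$ by $v_j(\cdot+a_j)$, we keep \eqref{eq:second} and obtain
\begin{equation}\label{eq:centre}
\int_{B_{R+1}}x\,z_j\,dx=0,\qquad0<\eps_j:=\|z_j\|_1\to0 .
\end{equation}

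The right side of \eqref{eq:second} is at most $C\eps_j^2$. By \eqref{eq:gap}, the integral of $|z_j|$ outside the shell $||x|-R|<\sqrt{\eps_j}$ is at most $C\eps_j^{3/2}$. For $\xi\in\mathbb S^{n-1}$ put
\[
\phi_j^\pm(\xi)=\frac1{\eps_j}\int_{0<\pm(s-R)<\sqrt{\eps_j}}|z_j(s\xi)|\,s^{n-1}ds .
\]
Any function $0\le g\le1$ on $(0,\infty)$ satisfies $\int sg\,ds\ge\frac12(\int g\,ds)^2$. We apply this along each ray, on both sides of $\partial B$. Since $|\nabla u|=\lambda R^{n-1}\nu_1$ on $\partial B$, we obtain
\begin{equation}\label{eq:bathtub}
\int|u-h||z_j|\,dx\ge(1-o(1))\frac{\lambda\nu_1}2\,\eps_j^2\big(\|\phi_j^+\|^2+\|\phi_j^-\|^2\big),
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\mathbb S^{n-1})$. So the $\phi_j^\pm$ are bounded. Along a subsequence they converge weakly to functions $\phi^\pm\ge0$ with $\int(\phi^++\phi^-)\,d\xi=1$.

Let $\phi=\phi^+-\phi^-$, and let $\phi_{(k)}$ be its component of degree $k$. Tested against bounded continuous functions, the measures $\eps_j^{-1}z_j\,dx$ converge to the image of $\phi\,d\xi$ under $\xi\mapsto R\xi$. They have total variation one and are tight. Hence $\eps_j^{-2}Q(z_j)\to\sum_k\nu_k\|\phi_{(k)}\|^2$, and $\phi_{(1)}=0$ by \eqref{eq:centre}. Now \eqref{eq:second} and \eqref{eq:bathtub} give
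\[
\nu_1\|\phi\|^2\le\nu_1\big(\|\phi^+\|^2+\|\phi^-\|^2\big)\le\sum_{k\ne1}\nu_k\|\phi_{(k)}\|^2 .
\]
Since $\nu_k<\nu_1$ for all $k\ne1$, this forces $\phi=0$, and then $\phi^+=\phi^-=0$. This contradiction proves Theorem \ref{th:3}. \qed

\begin{remark}
For $n=3$, condition \eqref{eq:moment} is sharp for bumps whose active region is a ball. If it fails, then $J(R)=\int_0^{2R}ws^3ds>0$ for all $R$. The radial eigenvalue $\nu_0/\nu_1-1$ of the linearization \cite{FT} is then positive for every such bump that crosses the threshold transversally.
\end{remark}

\section{Application to the examples}\label{sec:Applications}

\subsection{An exceptional coupling for the FitzHugh--Nagumo equation}\label{sec:App:FN}
Let $n=1$, $\omega(x)=e^{-|x|}/2$ and $\lambda=1$. Let $f$ be piecewise linear through the points $(1/4,0)$, $(3/4,1)$, $(1,1)$, $(2,10)$, and constant on either side of $[1/4,2]$. Then $V(t)=t^2/2-F(t)$ is positive on $(0,1)$, $V(1)=V'(1)=0$, and $V(2)<0$.

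If $G(s)\ge s^2/2$ held for all $s$, duality would give $V\ge0$. So $G(s)<s^2/2$ for some $s$. Testing \eqref{eq:lambda*} with $s\chi_{[0,N]}$ for large $N$ gives $\lambda_*<1<\lambda_T$.

Nevertheless there is no bump. A bump would be non-negative and would satisfy $u''=V'(u)$ and $u'^2=2V(u)$. Its maximum would be a positive zero of $V$, so $u=1$ and $u'=0$ at some point. Uniqueness for the differential equation gives $u\equiv1$, which is not in $Y$. Thus Theorem \ref{th:1}(a) fails with ``every'' in place of ``almost every''.

\subsection{Bumps of the neural field model}\label{sec:App:NF}
For smooth sigmoids and radial kernels, the interval in Theorem \ref{th:1}(a) is non-empty by the classical resonance of three plane waves.

\begin{proposition}
Let $n\ge2$ and let $\omega$ be radial with $\Omega>0$. Let $f$ be $C^2$ near $0$, with $f'(0)>0$ and $f''(0)\ne0$. Then $\lambda_*<\lambda_T$.
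\end{proposition}

\begin{proof}
Choose maximizers $\xi_1,\xi_2,\xi_3$ of $\hat\omega$ with zero sum, and put $g(x)=\sum_i\cos(\xi_i\cdot x)$. Then $\omega*g=\Omega g$, and the mean value $\overline{g^3}$ is positive. Near zero,
\[
G(s)=\frac{s^2}{2\kappa}-\frac{f''(0)}{6\kappa^3}s^3+o(s^3).
\]
For $\lambda=\lambda_T$ the quadratic terms of the energy cancel, so
\[
\lim_{N\to\infty}\frac{E(\eps g\chi_{B_N})}{|B_N|}=-\frac{f''(0)}{6\kappa^3}\,\overline{g^3}\,\eps^3+o(\eps^3).
\]
This is negative for small $\eps$ of the appropriate sign.
\end{proof}

The proposition applies to the logistic function \eqref{eq:logistic} with any steepness $\beta$, provided that $u_0\ne h$. For such kernels it therefore has bumps for almost every coupling in an interval below the Turing point.

For the kernel \eqref{eq:DoG}, define $c>0$ by $A_ee^{-c^2}=A_i/(2e)$, and take $r=c/a_e$, $L=1/a_i$, $K=A_e$ and $\gamma=A_i/(2e)$. Theorem \ref{th:2} then applies, in all dimensions and to all $f$ of threshold type, as soon as
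\[
a_e/a_i\ge17c\sqrt{1+2eA_e/A_i}.
\]

Theorem \ref{th:3} applies to \eqref{eq:DoG} when $A_e/A_i<(a_e/a_i)^{n+1}$, and to \eqref{eq:wizard} when $a<n+1$. This includes, in two and three dimensions, the values $A_e=3$, $a_e=2$, $A_i=1$, $a_i=1/2$ and $a=1$ used in \cite{OPKS}. By robustness these kernels have stable bumps for all sufficiently steep sigmoids that vanish below $h$. The same holds for the logistic function. Indeed, by the intermediate value theorem it has constant steady states $u_0\to0$ as $\beta\to\infty$. The functions \eqref{eq:logistic} then converge to $\chi_{(h,\infty)}$ a.e., and their derivatives tend to zero uniformly on $[-h/2,h/2]$. So they form admissible sequences.

\section{Conclusions and Outlook}\label{sec:Outlook}

For almost every coupling below the Turing point, a neural field that can sustain the response to a localized stimulus also has a stationary bump. This holds in every dimension and does not depend on the shape of the kernel or of the sigmoid. Lateral inhibition produces stable bumps for all sigmoids of threshold type under \eqref{eq:inhibition}, and for steep sigmoids in two and three dimensions under the much weaker condition \eqref{eq:moment}.

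Several questions remain. We have not proved that stable bumps exist when the sigmoid is shallow and the inhibition is only moderate, and we have not tried to optimize the constant in \eqref{eq:inhibition}. We do not know whether the family in Theorem \ref{th:2} consists of the translates of a single bump, and we have not addressed asymptotic stability. Finally, the exceptional coupling in Section \ref{sec:App:FN} comes from a firing rate with two steps on the line. It would be interesting to know whether exceptional couplings occur for $n\ge2$, or for sigmoids with a single inflection point.

\end{document}
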